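\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\swapnumbers
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Diffeomorphisms of homogeneous spaces]{Holomorphic approximation of diffeomorphisms of homogeneous spaces}
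\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M=G/H$ where $G$ is a connected Lie group and $H$ is a closed subgroup with finitely many connected components. Suppose that $\dim M\geq 2$. We construct a complexification $X$ of $M$ such that every diffeomorphism of $M$ isotopic to the identity is a limit of restrictions of holomorphic automorphisms of $X$. This applies, in particular, to all spheres, tori, compact Lie groups and flag manifolds of dimension at least two. For a non-compact $M$, and for the volume-preserving diffeomorphisms of a compact $M$, one can take $X$ affine algebraic. In the remaining case our $X$ is glued from countably many copies of an algebraic variety and is not Stein.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with a real counterpart of the Anders\'en-Lempert theory (\cite{A}, \cite{AL}, \cite{V}). One asks which smooth manifolds have the property that their diffeomorphisms can be approximated by automorphisms of one complex manifold. The precise notion is due to F.~Deng, G.~Huang, F.~Kutzschebauch and E.~F.~Wold \cite{DHKW}.

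\begin{definition}\label{approx}
A complexification of a smooth $n$-manifold $M$ is a complex manifold $X$ of complex dimension $n$ with an antiholomorphic involution $\sigma$, together with an identification of $M$ with a union of connected components of the fixed point set of $\sigma$. A subgroup of $\Diff(M)$ is holomorphically approximable if, for some complexification, it contains a dense subgroup (in the Whitney topology) that consists of restrictions of holomorphic automorphisms of $X$ commuting with $\sigma$.
\end{definition}

Denote by $\Diff_0(M)$ the group of diffeomorphisms smoothly isotopic to the identity. Its approximability was proven in \cite{DHKW} for $\R^n$, $n\geq 2$, and for the split real forms of most linear algebraic groups, together with a volume-preserving analogue. Hamiltonian diffeomorphisms were treated for tori and cylinders in \cite{BT}, for coadjoint orbits in \cite{DW}, for the Calogero-Moser spaces in \cite{Hu}, and for many cotangent bundles in \cite{HK}. In a related direction, Koll\'ar and Mangolte \cite{KoMa} approximated diffeomorphisms of real rational surfaces by birational maps; these maps are allowed to have non-real points of indeterminacy.

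The manifolds for which \cite{DHKW} obtains the whole group $\Diff_0(M)$ are all non-compact, and the standard complexification of a compact homogeneous space lacks the usual tools. A real algebraic $\C_+$-action on it is trivial, since a bounded polynomial is constant, and all its real algebraic automorphisms preserve volume (see Remark \ref{notstein}). Nevertheless we prove the following.

\medskip
\textbf{Theorem.} \emph{Let $G$ be a connected Lie group and $H$ be a closed subgroup with finitely many connected components such that $M=G/H$ has dimension at least two. Then $\Diff_0(M)$ is holomorphically approximable.}

\emph{If $M$ is not compact, the complexification can be chosen affine algebraic. If $M$ is compact, an affine algebraic complexification suffices for the subgroup of $\Diff_0(M)$ that preserves a given smooth positive density.}
\medskip

The main case is the compact one. We first generate a dense subgroup of $\Diff_0(M)$ by birational maps which move points along the orbits of circle subgroups, by rotations or by M\"obius transformations. These maps are arranged so that a point at which one of them fails to be a local isomorphism is thrown to infinity, and so that no further letter of a reduced word can bring it back. As a result the copies of the complexification indexed by the group can be glued into a \emph{Hausdorff} manifold on which the group acts by automorphisms. This manifold is not Stein, and we do not settle whether a Stein one exists for every compact $M$.

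The gluing itself goes back to Weil \cite{We} and Palais \cite{Pa}; a similar gluing along birational maps defines cluster varieties (e.g., see \cite{GHK}). Rotations with a variable angle are the twisting maps of real algebraic geometry (\cite{HM}, \cite{KoMa}). Our density arguments follow the method of Kaliman and Kutzschebauch (\cite{KK1}, \cite{KK2}): brackets of two fields multiplied by their first integrals produce a module over the ring of functions, and homogeneity shows that this module is everything.

Section 2 contains the necessary background and a density criterion whose proof is postponed to the Appendix. The compact case is proven in Section 3. In Section 4 we treat volume-preserving maps and non-compact spaces and complete the proof of the Theorem.

\section{Preliminaries}

Unless stated otherwise, $K$ is a compact connected Lie group acting transitively and effectively on a manifold $M$ of dimension $n\geq 2$, and $\mu$ is a $K$-invariant positive density on $M$. The elements of the Lie algebra $\kk$ of $K$ are viewed as vector fields on $M$. Diffeomorphisms and vector fields on $M$ carry the $C^\infty$-topology, and $\dv$ is the divergence with respect to $\mu$.

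\subsection{The affine complexification}
Let $A$ be the algebra of complex-valued $K$-finite functions on $M=K/K_0$. It is dense in $C^\infty(M,\C)$ and it is the ring of regular functions on the smooth irreducible affine variety $Y=K^\C/K_0^\C$. For $f\in A$ we denote by $\bar f$ the element of $A$ that is complex conjugate to $f$ \emph{on $M$}. Thus $\bar f$ is again holomorphic on $Y$. The map $f\mapsto \bar f$ defines an antiholomorphic involution $\sigma$ which makes $Y$ a complexification of $M$. We call $f$ real if $f=\bar f$.

\subsection{A family of circles}\label{circles}
We can and will suppose that $K$ is not isomorphic to $SU_2$. Indeed, if it is, then $-1\notin K_0$ by effectiveness. Hence $K_0$ is cyclic of odd order and lies in a circle, which acts on $M$ by right multiplication. Adjoining this circle to $K$ we get a group of rank two, while $A$ and $\mu$ do not change.

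Let $S$ be a maximal torus of $K$ and $r=\dim S$. Consider the following open cone in the real span of the cocharacter lattice of $S$. For a non-abelian $K$ it is the cone on which all positive roots are positive. For $K=M=(S^1)^n$ it is the positive orthant. This cone contains a basis $\rho_1,\dots,\rho_r$ of the lattice: take a primitive $\rho_1$ in the cone, complete it to a basis, and add large multiples of $\rho_1$ to the other vectors. Put $\rho_0=\rho_1+\dots+\rho_r$.

For $0\leq s\leq r$ let $T_s\subset S$ be the circle given by $\rho_s$ and $\xi_s$ be its generator. We write $x\mapsto T_s(\lambda)x$, $\lambda\in\C^*$, for the complexified action, so that $T_s(e^{i\theta})=\exp(\theta\xi_s)$. A function $v$ has weight $a$ for $T_s$ if $v(T_s(\lambda)x)=\lambda^av(x)$. The real $T_s$-invariant elements of $A$ form an $\R$-algebra $A_s$.

Any $r$ of the vectors $\rho_0,\dots,\rho_r$ form a basis of the lattice. Furthermore, \emph{a central element $z\neq 1$ of $K$ lies in at most one of the $T_s$}. For $r\geq 2$ this holds because any two of the $\rho_s$ are part of a basis, and for $r=1$ because then $K=SO_3$.

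\subsection{Closed groups of diffeomorphisms}\label{closed}
For a closed subgroup $\cG$ of $\Diff(M)$ denote by $\Lie\cG$ the set of smooth vector fields whose flows lie in $\cG$. Let $\varphi_\eps\in\cG$, $\eps\geq 0$, be a smooth family with $\varphi_0={\rm id}$ and let $V$ be its derivative at $\eps=0$. Then $(\varphi_{t/m})^m\to\exp(tV)$ as $m\to\infty$, by the convergence of the Euler method applied on the jet bundles. Hence $V\in\Lie\cG$. It follows that $\Lie\cG$ is a closed $\cG$-invariant linear subspace, and therefore a Lie algebra. Approximation by piecewise constant fields shows that $\cG$ contains the flow of every smooth time-dependent field with values in $\Lie\cG$.

The next criterion is proven in the Appendix.

\begin{theorem}\label{criterion}
Let $\cG$ be a closed subgroup of $\Diff(M)$ that contains $K$. Suppose that for every $s$ there is a nonzero $q_s\in A_s$ such that $q_sp\,\xi_s\in\Lie\cG$ for all $p\in A_s$.

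{\rm (1)} Then $\Lie\cG$ contains all divergence-free vector fields.

{\rm (2)} If it contains also a field with nonzero divergence, then $\cG\supset\Diff_0(M)$.
\end{theorem}

\subsection{Gluing along partially defined maps}\label{partial}
Let $X_0$ be a complexification of $M$. Suppose that $g_1,g_2,\dots$ are biholomorphisms between $\sigma$-invariant open neighborhoods of $M$ in $X_0$ which commute with $\sigma$ and preserve $M$. Let $F$ be the free group on the symbols $g_i$. For a reduced word $\gamma=h_m\cdots h_1\in F$ let $U_\gamma\subset X_0$ be the open set of points to which one can apply $h_1$, then $h_2$, and so on. For the empty word it is $X_0$. Thus $\gamma$ defines a biholomorphism $U_\gamma\to U_{\gamma^{-1}}$. We need the following form of the construction from \cite{We}, \cite{Pa} (see also \cite{Ab}).

\begin{proposition}\label{glue}
Suppose that for every $\gamma\in F$ the graph of $\gamma:U_\gamma\to X_0$ is closed in $X_0\times X_0$. Then $X_0$ is an open subset of a complexification $X$ of $M$ such that every $g_i$ extends to an automorphism of $X$ commuting with $\sigma$.
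\end{proposition}

\begin{proof}
If $x\in U_\gamma$ and $\gamma x\in U_{\gamma'}$, then $x\in U_{\gamma'\gamma}$ and $(\gamma'\gamma)x=\gamma'(\gamma x)$, since cancellation of letters only removes steps. Hence
$$(\gamma'\gamma,x)\sim(\gamma',\gamma x),\qquad x\in U_\gamma,$$
is an equivalence relation on $F\times X_0$. Let $X$ be the quotient. The quotient map is open and it is injective on each copy $\{\gamma\}\times X_0$. The transition maps between these copies are holomorphic. The relation is closed by the assumption, so $X$ is Hausdorff. It is second countable because $F$ is countable.

Identify $X_0$ with $\{1\}\times X_0$. The group $F$ acts on $X$ through the first factor, and this action extends the maps $g_i$. The involution $\sigma$ acts through the second factor and commutes with $F$. Finally, $M$ is compact and it is open in the fixed point set of $\sigma$, so it is a component of this set.
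\end{proof}

The last fact we need is due to Borel (\cite{Bo}, Theorem B).

\begin{proposition}\label{borel}
Let $G$ be a connected semi-simple complex algebraic group. Then the map $G^m\to G$ given by a nontrivial element of the free group on $m$ letters is dominant.
\end{proposition}

\section{Compact homogeneous spaces and twists}

The purpose of this section is the following result.

\begin{theorem}\label{MAIN}
Let $M$ be a homogeneous space of a compact connected Lie group and $\dim M\geq 2$. Then $\Diff_0(M)$ is holomorphically approximable.
\end{theorem}

\begin{notation}\label{nota}
We fix a complexification $X_0\supset Y$ and a connected Lie group $L$ that acts on $X_0$, commutes with $\sigma$, preserves $M$, and whose image contains $K$. We also fix a finite list $\cV\subset A$ of $S$-weight vectors and nonzero functions $q_s\in A_s$, and we single out the generic elements of $L$. There are two cases.

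(a) \emph{$K$ is not abelian.} Put $X_0=Y$ and $L=K$. Choose irreducible $K$-submodules $E_1,\dots,E_m$ of $A$ that generate $A$, and a basis of weight vectors in each of them. Let $\cV$ consist of these basis vectors and their conjugates. Call $k\in K$ generic if all entries of the matrices of $v\mapsto v\circ k$ in the chosen bases are nonzero.

Since $T_s$ acts effectively, the $T_s$-weights of the elements of $\cV$ generate $\Z$. They form a symmetric set. Hence there is a monomial $w_s=\prod_{v\in\cV}v^{a_v}$ of weight $1$ for $T_s$ with all $a_v\geq 1$. Put $q_s=w_s\bar w_s$.

(b) \emph{$K=M=(S^1)^n$.} Then $Y=(\C^*)^n$ with coordinates $z_1,\dots,z_n$. Put $X_0=\PP^1\times(\C^*)^{n-1}$ and $L=SU_{1,1}\times(S^1)^{n-1}$, where $SU_{1,1}$ acts on $z_1$ by the M\"obius transformations preserving the unit circle. Let $\cV$ consist of the $z_i^{\pm1}$. Call $k\in L$ generic if all four entries of its first component are nonzero, i.e. if it maps both $0$ and $\infty$ into $\C^*$. For $\rho_s=(\rho_{s,1},\dots,\rho_{s,n})$ put
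$$\chi_s=z_1^{-\rho_{s,2}-\dots-\rho_{s,n}}(z_2\cdots z_n)^{\rho_{s,1}},\qquad q_s=\chi_s+\chi_s^{-1}.$$

In both cases let $W\subset Y$ be the set where no element of $\cV$ vanishes. It is invariant under all $T_s(\lambda)$, and $\cV$ embeds it into $(\C^*)^{\cV}$ as a closed subvariety. In case (a) both $w_s$ and $\bar w_s$ vanish on $X_0\setminus W$. In case (b) we have $W=Y$.
\end{notation}

\begin{definition}\label{escaping}
A sequence $x_j\in X_0$ is escaping if, for some $t$ and all large $j$, one has $x_j=T_t(\lambda_j)y_j$ where the $y_j$ lie in a compact subset of $W$ and
$$\tau_j:=\max(|\lambda_j|,|\lambda_j|^{-1})\to\infty .$$
\end{definition}

An escaping sequence leaves every compact subset of $X_0$. Indeed, $|w_t|+|\bar w_t|$ in case (a), and $|z_2|+|z_2|^{-1}$ in case (b), tends to infinity along it. Below $a_j\asymp b_j$ means that $a_j/b_j$ is bounded away from $0$ and $\infty$ for large $j$. The implied constants may depend on the sequence and on $k$, but the exponents do not.

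\begin{lemma}\label{estimates}
There are a number $d>0$ and numbers $d(p)$, $p\in A$, with the following properties. Let $x_j$ be an escaping sequence, $k\in L$ be generic, and $0\leq s\leq r$. Then $kx_j\in Y$ for large $j$, and

{\rm (1)} $p(kx_j)=O(\tau_j^{d(p)})$ for every $p\in A$;

{\rm (2)} $|q_s(kx_j)|\geq c\,\tau_j$ for some $c>0$ and all large $j$;

{\rm (3)} if $u_j=1+O(\tau_j^{-d})$, then $x_j'=k^{-1}T_s(u_j)kx_j$ is an escaping sequence.
\end{lemma}

\begin{proof}
Let $x_j=T_t(\lambda_j)y_j$. If $v\in\cV$ has weight $a$ for $T_t$, then $|v(x_j)|\asymp|\lambda_j|^a$. Let $e$ be the maximum of the absolute values of all such weights for all $t$, and put $d=2e+1$. For (3) it suffices to show that
\begin{equation}\label{ratio}
v(x_j')/v(x_j)\to 1\quad\text{for every } v\in\cV ,
\end{equation}
because then the points $T_t(\lambda_j)^{-1}x_j'$ eventually lie in a compact subset of $W$.

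Consider case (a). Let $v\in\cV$ belong to the basis of $E$, where $E$ is one of the $E_i$ or $\bar E_i$. Then $v\circ k$ is a linear combination of the vectors of this basis with nonzero coefficients. Hence $v(kx_j)=O(\tau_j^e)$, which gives (1).

Let $a_+$ and $a_-$ be the largest and the smallest $T_t$-weights in $E$. Since $\rho_t$ is regular, each of them is attained on exactly one basis vector (the highest and the lowest one). Therefore $|v(kx_j)|\asymp|\lambda_j|^{a_+}$ along the indices with $|\lambda_j|>1$, and $|v(kx_j)|\asymp|\lambda_j|^{a_-}$ along the other indices. The extreme weights of $\bar E$ are $-a_-$ and $-a_+$. Thus in both cases
$$|(v\bar v)(kx_j)|\asymp\tau_j^{\,a_+-a_-}.$$
Here $a_+-a_-\geq 0$, and $a_+-a_-\geq 1$ if $\dim E>1$. Some $E$ has dimension greater than one, since the non-abelian group $K$ acts faithfully on $A$. As $q_s$ is a product of positive powers of all the $v\bar v$, we get (2).

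The element $k^{-1}T_s(u_j)k\in K^\C$ acts on $E$ by a matrix ${\rm Id}+O(\tau_j^{-d})$. Hence $v(x_j')-v(x_j)=O(\tau_j^{e-d})$, while $1/v(x_j)=O(\tau_j^{e})$. This proves \eqref{ratio}.

In case (b) all $\rho_{t,i}$ are positive. Therefore $z_1(x_j)$ accumulates only at $0$ and $\infty$, and $z_1(kx_j)$ eventually stays in a compact subset of $\C^*$. For $i\geq 2$ we have $|z_i(kx_j)|\asymp|\lambda_j|^{\rho_{t,i}}$. This gives (1) and (2). Formula \eqref{ratio} is clear for $z_2,\dots,z_n$. The spherical distance between $z_1(x_j')$ and $z_1(x_j)$ is $O(\tau_j^{-d})$, whereas the distance from $z_1(x_j)$ to $\{0,\infty\}$ is at least a constant times $\tau_j^{-e}$. Hence \eqref{ratio} holds for $z_1$ as well.
\end{proof}

\begin{definition}\label{twist}
A birational self-map $\psi$ of $X_0$ is a twist if for some $s$ there are morphisms $u_\pm:X_0\to\PP^1$ such that

(1) $\psi^{\pm1}(x)=T_s(u_\pm(x))x$ for a general $x$;

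(2) $|u_\pm|=1$ on $M$;

(3) $u_\pm$ take the values $0$ and $\infty$ only on $W$.

A twist is flat if $u_\pm(kx_j)=1+O(\tau_j^{-d})$ for every escaping sequence $x_j$ and every generic $k\in L$.
\end{definition}

We always consider $\psi^{\pm1}$ on the open set $U_\pm=u_\pm^{-1}(\C^*)$. The $\C^*$-action is free at a general point, so $u_-(\psi(x))u_+(x)=1$ for a general $x$, and by continuity for all $x\in U_+$. The same holds with the signs exchanged. Hence $\psi:U_+\to U_-$ is an isomorphism. By (2) it preserves $M$. The identity theorem gives $u_\pm(\sigma x)=1/\overline{u_\pm(x)}$, so the sets $U_\pm$ are $\sigma$-invariant and $\psi$ commutes with $\sigma$. Note that the identity map is a flat twist.

The next fact makes Proposition \ref{glue} applicable.

\begin{theorem}\label{goal}
Let $\psi_1,\psi_2,\dots$ be flat twists. Let $a_i,b_i\in L$ be such that every nonempty reduced word in the letters $a_1,b_1,a_2,b_2,\dots$ and their inverses represents a generic element. Then the maps $g_i=a_i\psi_ib_i$ satisfy the assumption of Proposition \ref{glue}.
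\end{theorem}

\begin{proof}
Let $\gamma=h_m\cdots h_1$ be a reduced word. Write $h_l=\alpha_l\varphi_l\beta_l$ where
$$(\alpha_l,\varphi_l,\beta_l)=(a_i,\psi_i,b_i)\ \text{ if } h_l=g_i,\qquad (\alpha_l,\varphi_l,\beta_l)=(b_i^{-1},\psi_i^{-1},a_i^{-1})\ \text{ if } h_l=g_i^{-1}.$$
The letters $\beta_{l+1}$ and $\alpha_l$ cancel only if $h_{l+1}=h_l^{-1}$. Hence the word $\alpha_m\beta_m\cdots\alpha_1\beta_1$ is reduced, and all its nonempty segments are generic.

It suffices to show that if points $p_j\in U_\gamma$ converge to $p\in X_0\setminus U_\gamma$, then $\gamma p_j$ leaves every compact subset of $X_0$. Let $h_\nu$ be the first letter that cannot be applied when we start from $p$. Then the points $y_j=\beta_\nu h_{\nu-1}\cdots h_1p_j$ converge to a point $y$ outside the domain of $\varphi_\nu$. Write $\varphi_\nu(x)=T_t(u(x))x$. We have $u(y)\in\{0,\infty\}$, and so $y\in W$. Thus $\varphi_\nu(y_j)=T_t(u(y_j))y_j$ is an escaping sequence.

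We claim that for every $l$ with $\nu\leq l\leq m$
$$h_l\cdots h_1p_j=(\alpha_l\beta_l)\cdots(\alpha_{\nu+1}\beta_{\nu+1})\,\alpha_\nu\, x_j$$
for some escaping sequence $x_j$. We have just checked this for $l=\nu$. Suppose it holds for some $l<m$. Then $\varphi_{l+1}$ is applied to the points $kx_j$, where $k=\beta_{l+1}\alpha_l\cdots\beta_{\nu+1}\alpha_\nu$ is generic. By flatness and Lemma \ref{estimates} (3) we have $\varphi_{l+1}(kx_j)=kx_j'$ with an escaping sequence $x_j'$. This is the claim for $l+1$.

For $l=m$ we see that $\gamma p_j$ is the image of an escaping sequence under a fixed element of $L$. Hence it leaves every compact set.
\end{proof}

It remains to produce generic elements and sufficiently many flat twists.

\begin{lemma}\label{generic}
Let $B_1,B_1',B_2,B_2',\dots$ be closed coordinate balls in $L$. Then there are $a_i\in B_i$ and $b_i\in B_i'$ that satisfy the assumption of Theorem \ref{goal}.
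\end{lemma}

\begin{proof}
Let $L'$ be the commutator subgroup of $L$. It is a connected real form of a connected semi-simple complex group $G'$, and it is Zariski dense in $G'$. The non-generic elements of $L$ are the zeros of a product $\Delta$ of matrix entries of representations that remain irreducible on $L'$. Hence $\Delta|_{L'}$ extends to a nonzero regular function on $G'$. By Proposition \ref{borel} the composition of $\Delta$ with a nontrivial word map $L^m\to L$ is a nonzero real-analytic function on the connected manifold $L^m$. Thus each of the countably many words excludes a closed nowhere dense subset of the compact metrizable space $\prod_i(B_i\times B_i')$. Now apply the Baire theorem.
\end{proof}

Let $\cG_0$ be the smallest closed subgroup of $\Diff(M)$ that contains the restrictions to $M$ of the elements of $L$ and of all flat twists.

\begin{lemma}\label{rotation}
One has $q_sp\,\xi_s\in\Lie\cG_0$ for every $s$ and every $p\in A_s$.
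\end{lemma}

\begin{proof}
Let $D$ be a large integer and let $q$ be one of the functions $q_s^D$ and $q_s^D+q_sp$. By Lemma \ref{estimates} (1) and (2), if $D>d(p)+1$ then $|q(kx_j)|\geq c\,\tau_j$ for every escaping sequence, every generic $k$, and large $j$. In case (a) the function $q$ is regular on $X_0$ and vanishes on $X_0\setminus W$. In case (b), near each point of $X_0\setminus W$ the function $q_s$ is a unit times a negative power of a local equation of $X_0\setminus W$. So for large $D$ the function $q$ is a morphism $X_0\to\PP^1$ equal to $\infty$ on $X_0\setminus W$.

Fix an even $N\geq d+1$. For $\eps,\kappa>0$ put
$$u_\pm=\left(\frac{1+\kappa q^N+i\eps q}{1+\kappa q^N-i\eps q}\right)^{\pm1}.$$
These are rational functions of $q$, so they are $T_s$-invariant morphisms $X_0\to\PP^1$. They have modulus one on $M$ and they are equal to $1$ where $q\in\{0,\infty\}$. Hence they define a twist. It is flat because $u_\pm=1+O(|q|^{1-N})$ as $q\to\infty$.

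Letting $\kappa\to0$ we see that $\cG_0$ contains the diffeomorphism
$$x\mapsto T_s\Big(\frac{1+i\eps q(x)}{1-i\eps q(x)}\Big)x .$$
Its derivative at $\eps=0$ is $2q\xi_s$, so $q\xi_s\in\Lie\cG_0$ by \ref{closed}. Subtracting the fields obtained for the two choices of $q$ we get the lemma.
\end{proof}

The twists used so far preserve $\mu$. To get one that does not, we act on the orbits by M\"obius transformations. On some complex orbits such a transformation degenerates and contracts the orbit to a point of $X_0$. We move this point to infinity by composing with rotations that have zeros and poles on the same orbits.

\begin{lemma}\label{moebius}
$\Lie\cG_0$ contains a vector field with nonzero divergence.
\end{lemma}

\begin{proof}
In case (b) the Lie algebra of $SU_{1,1}$ contains such a field. Consider case (a). Put $T=T_1$, $w=w_1$ and $q=q_1=w\bar w$. Fix an even $N\geq d+\max(d(w),d(\bar w),0)$ and let $P(t)=1+t^N$.

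For $0<\eps<1$ the polynomial $P(t)^2-\eps^2t$ has no real roots, and $P$ does not vanish at any of its roots. Let $C$ be the set of its roots in the upper half-plane. For a small $\delta>0$ put
$$f(t)=\prod_{c\in C}\Big(1-\Big(\frac{\delta}{t-c+\delta}\Big)^N\Big),\qquad R(t)=f(t)\big/\,\overline{f(\bar t\,)} .$$
All zeros and poles of $f$ lie within $2\delta$ of $C$, and $f$ vanishes on $C$. Hence for small $\delta$ the rational function $R$ has the following properties:

(i) every root of $P^2-\eps^2t$ is a zero or a pole of $R$;

(ii) $P$ does not vanish at the zeros and poles of $R$;

(iii) $|R|=1$ on $\R$, and $R(t)=1+O(|t|^{-N})$ as $t\to\infty$;

(iv) $R\to1$ uniformly near $\R$ as $\delta\to0$.

\noindent From now on $P$ and $R$ are evaluated at the $T$-invariant function $q$. Define
$$u_+=\frac{R^2P+\eps R\bar w}{P+\eps Rw},\qquad \psi(x)=T(u_+(x))x .$$
Since $w$ has weight one, it is a coordinate on each $\C^*$-orbit in $W$. In this coordinate $\psi$ is the M\"obius transformation with the matrix
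$$\begin{pmatrix}R&0\\0&1\end{pmatrix}\begin{pmatrix}P&\eps q\\ \eps&P\end{pmatrix}\begin{pmatrix}R&0\\0&1\end{pmatrix}.$$
Thus $\psi$ is birational. Its inverse is given by the function $u_-$ obtained from $u_+$ by replacing $R$ with $1/R$ and $\eps$ with $-\eps$.

Let us check that $u_+$ has no points of indeterminacy. Where $R\neq0,\infty$, a common zero of the numerator and the denominator would satisfy $P^2=\eps^2w\bar w=\eps^2q$, contrary to (i). Where $R=0$, the denominator equals $P$, which is nonzero by (ii). Where $R=\infty$, we divide the numerator and the denominator by $R^2$. Then both become regular and the numerator equals $P\neq 0$. Hence $u_+:X_0\to\PP^1$ is a morphism.

On $X_0\setminus W$ we have $w=\bar w=q=0$, so $u_+=R(0)^2\in\C^*$. On $M$ we have $|u_+|=1$ by (iii). The same arguments apply to $u_-$, so $\psi$ is a twist. By (iii), for large $|q|$ the numerator and the denominator of $u_\pm$ are both of the form
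$$P\cdot\big(1+O(|q|^{-N}(1+|w|+|\bar w|))\big).$$
Lemma \ref{estimates} (1) and (2) and the choice of $N$ now show that $\psi$ is flat.

Letting $\delta\to0$ and using (iv) we see that $\cG_0$ contains the diffeomorphism
$$x\mapsto T\Big(\frac{P+\eps\bar w}{P+\eps w}\Big)x .$$
Its derivative at $\eps=0$ is $-2P^{-1}({\rm Im}\,w)\,\xi_1$. Since $\xi_1(w)=iw$, this field has divergence $-2P^{-1}{\rm Re}\,w\not\equiv0$.
\end{proof}

\subsection{Proof of Theorem \ref{MAIN}}
By Lemmas \ref{rotation} and \ref{moebius} and Theorem \ref{criterion} we have $\cG_0\supset\Diff_0(M)$.

The space $L\times\Diff(M)$ is separable and metrizable. Hence there is a sequence of pairs $(k_i,\psi_i)$, with $k_i\in L$ and $\psi_i$ a flat twist, such that every pair of this kind is the limit in $L\times \Diff(M)$ of a subsequence. By Lemma \ref{generic} we can choose $a_i,b_i$ as in Theorem \ref{goal} with $k_i^{-1}a_i\to1$ and $b_i\to1$. Let $\Gamma\subset\Diff(M)$ be generated by the restrictions of the maps $g_i=a_i\psi_ib_i$. Its closure contains $k\psi$ for every $k\in L$ and every flat twist $\psi$. Therefore it contains $\cG_0$. Since $\Diff_0(M)$ is open in $\Diff(M)$, the group $\Gamma\cap\Diff_0(M)$ is dense in $\Diff_0(M)$.

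By Theorem \ref{goal} and Proposition \ref{glue} all elements of $\Gamma$ extend to automorphisms of one complexification $X$ of $M$, and these automorphisms commute with $\sigma$. \hfill$\square$

\begin{remark}\label{notstein}
(1) The manifold $X$ contains compact rational curves, so it is not Stein. In case (b) they lie already in $X_0$. In case (a) a twist from Lemma \ref{moebius} glues two copies of a general $\C^*$-orbit into a projective line.

(2) The generators $g_i$ are birational. Thus the density theorem of \cite{KoMa} has the following analogue: for every compact homogeneous space as in Theorem \ref{MAIN}, each element of $\Diff_0(M)$ is a limit of birational self-maps of $Y$ that are biregular along $M$.

(3) One cannot use algebraic automorphisms of $Y$ instead. Indeed, $\mu^2$ extends to a nowhere vanishing section of the square of the canonical bundle of $Y$. An algebraic automorphism multiplies it by an invertible element of $A$, i.e. by a constant times a character of $K^\C$. This factor has constant modulus on $M$. So if the automorphism preserves $M$, it multiplies $\mu$ by a constant, which must be $1$.
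\end{remark}

\section{Applications}

We start with the volume-preserving case, in which no gluing is needed.

\begin{theorem}\label{volume}
Let $M=K/K_0$ be as in Theorem \ref{MAIN}. Then every element of $\Diff_0(M)$ that preserves $\mu$ is a limit of restrictions of holomorphic automorphisms of $Y=K^\C/K_0^\C$ which commute with $\sigma$ and preserve $M$ and $\mu$.
\end{theorem}

\begin{proof}
For $p\in A_s$ the flow $x\mapsto T_s(e^{itp(x)})x$, $t\in\R$, of the field $p\xi_s$ consists of such automorphisms. Let $\cG$ be the closure in $\Diff(M)$ of the group generated by these flows and by $K$. By Theorem \ref{criterion} (1) and \ref{closed} it contains every isotopy that starts at the identity and preserves $\mu$. By Moser's theorem \cite{Mos} every $\mu$-preserving element of $\Diff_0(M)$ is the endpoint of such an isotopy.
\end{proof}

\begin{remark}\label{moser}
By the same theorem of Moser any smooth positive density on $M$ is carried by a diffeomorphism to a constant multiple of $\mu$. So Theorem \ref{volume} holds for any such density after a change of the embedding $M\hookrightarrow Y$. If $M$ is orientable, the invariant volume form extends to a holomorphic volume form on $Y$. The automorphisms in the proof preserve it by the identity theorem.
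\end{remark}

For non-compact spaces we use two known results. A holomorphic vector field $V$ on a complexification $X$ is called real if $\sigma_*V=\overline V$. One says that $X$ has the $\sigma$-density property if the complex Lie algebra generated by the $\C$-complete real holomorphic vector fields is dense in the algebra of all holomorphic vector fields on $X$.

\begin{proposition}\label{known}
{\rm (1) (\cite{DHKW}, Theorems 1.1 and 1.9.)} If a manifold $M$ has a Stein complexification with the $\sigma$-density property, then $\Diff_0(M)$ is holomorphically approximable in this complexification. The group $\Diff_0(\R^n)$, $n\geq2$, is holomorphically approximable in $\C^n$.

{\rm (2) (\cite{Mo1}, \cite{Mo2}.)} Let $G$ be a connected Lie group and $H$ be a closed subgroup with finitely many components. Then $G/H$ is diffeomorphic to a homogeneous vector bundle $K\times_{K_0}E$, where $K_0\subset K$ are maximal compact subgroups of $H$ and $G$, and $E$ is a real $K_0$-module.
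\end{proposition}

\begin{theorem}\label{bundle}
Let $K$ be a compact connected Lie group, $K_0$ be a proper closed subgroup, and $E\neq0$ be a finite-dimensional real $K_0$-module. Then the affine complexification $X=K^\C\times_{K_0^\C}E^\C$ of $K\times_{K_0}E$ has the $\sigma$-density property.
\end{theorem}

\begin{proof}
The variety $X$ is a vector bundle of rank $m=\dim E$ over $Y=K^\C/K_0^\C$, and $\dim Y\geq 1$. As before $A=\C[Y]$. Let $\fL$ be the complex Lie algebra generated by the complete real algebraic vector fields on $X$. Algebraic vector fields are dense among holomorphic ones, so it suffices to show that $\fL$ contains all of them.

Let $Q=\langle\cdot,\cdot\rangle\in\C[X]$ be the quadratic form on the fibers given by a $K$-invariant Euclidean metric on $K\times_{K_0}E$. The fields $Q^j\xi$, $\xi\in\kk$, are complete and real. The vertical fields that are constant or linear on the fibers are complete, and they are complex linear combinations of real fields of the same kind. So all these fields are in $\fL$. In particular $fe\in\fL$ for $f\in A$, where $e$ is the Euler field. Say that a field $Z$ has degree $k$ if $[e,Z]=kZ$. For such a field
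\begin{equation}\label{euler}
[fe,Z]=kfZ-Z(f)e .
\end{equation}

Let us show first that $\fL$ contains all vertical fields. Denote by $\fN_k$ the space of vertical fields of degree $k$ in $\fL$. For $k\geq1$ it is an $A$-module by \eqref{euler}. By the Nakayama lemma it suffices to prove that for each $y\in Y$ the restriction $\fN_k(y)$ of $\fN_k$ to the fiber over $y$ consists of all polynomial fields of degree $k$ on this fiber. The space $\fN_k(y)$ is stable under brackets with linear fields. Recall that the $\mathfrak{gl}_m$-module of all fields of degree $k$ on $\C^m$ is the direct sum of two submodules: the fields $ge$ with $g$ homogeneous of degree $k$, and the divergence-free fields. They are irreducible and non-isomorphic, except that the second one is zero for $m=1$.

Let $Z=Q^j\xi$ with $j\geq1$, let $b$ be a vertical field constant on the fibers, and let $f\in A$. Put $h=Z(f)=Q^j\xi(f)$. The field $[b,Z]$ has degree $2j-1$ and sends $f$ to $b(h)$. Since $[fb,Z]=f[b,Z]-hb$, formula \eqref{euler} gives
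$$(2j-1)[fb,Z]-[fe,[b,Z]]=b(h)e-(2j-1)hb\in\fN_{2j-1}.$$
The fiberwise divergence of this field is $m\,b(h)$. It is nonzero over $y$ if $b(y)\neq0$ and $\xi(f)(y)\neq0$, which can be arranged because $\dim Y\geq1$. Hence $\fN_{2j-1}(y)$ contains all fields $ge$ of degree $2j-1$. Therefore $\fN_{2j-2}(y)$ contains $[b,ge]=b(g)e+gb$. If $b(g)\neq0$, this field has nonzero divergence, and for $m\geq2$ it is not a multiple of $e$. So $\fN_{2j-2}(y)$ consists of all fields of degree $2j-2$. Brackets with constant fields yield the same for all smaller degrees, and $j$ is arbitrary.

Now we compute modulo vertical fields. We have $[b,Q\xi]\equiv b(Q)\xi$, so $b(Q)\xi\in\fL$. If $b'$ is another fiberwise constant vertical field and $g\in\C[X]$, then
$$[gb',b(Q)\xi]\equiv2g\langle b,b'\rangle\xi .$$
The functions $\langle b,b'\rangle$ generate the unit ideal of $A$. Hence $\C[X]\xi\subset\fL$ for every $\xi\in\kk$. The fields $\xi$ and the vertical fields span the tangent bundle of the affine variety $X$, so they generate the module of all algebraic vector fields.
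\end{proof}

\begin{corollary}
The Theorem from the Introduction is true.
\end{corollary}

\begin{proof}
Write $M=K\times_{K_0}E$ as in Proposition \ref{known} (2). If $E=0$, apply Theorems \ref{MAIN} and \ref{volume} and Remark \ref{moser}. If $K_0=K$, then $M=\R^n$ and Proposition \ref{known} (1) applies directly. In the remaining case combine Proposition \ref{known} (1) with Theorem \ref{bundle}.
\end{proof}

\section{Appendix: The proof of Theorem \ref{criterion}}

We return to the conventions of Section 2 and let $\cG$ satisfy the assumption of Theorem \ref{criterion}. For a smooth bivector field $\beta$ on $M$ denote by $\partial\beta$ its divergence. In local coordinates with $\mu=\varrho\,|dx|$ this is the vector field with components $\varrho^{-1}\sum_j\partial_j(\varrho\beta^{ij})$. For divergence-free fields $V$ and $V'$ one has
\begin{equation}\label{wedge}
\partial(V\wedge V')=[V',V].
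\end{equation}
The main point is to show that $\Lie\cG$ contains all the fields $\partial\beta$.

\begin{definition}
A $\mu$-preserving circle action on $M$ with generator $\eta$ is admissible at $x$ if the orbit of $x$ is free and has a neighborhood such that $f\eta\in\Lie\cG$ for every smooth invariant function $f$ supported in this neighborhood.
\end{definition}

By averaging, $A_s$ is dense in the space of real smooth $T_s$-invariant functions. Hence $T_s$ is admissible at each point of the dense open set $M_s$ where $q_s\neq0$ and the action is free. If $\varphi\in\cG$ preserves $\mu$, then conjugation by $\varphi$ turns an action admissible at $x$ into an action admissible at $\varphi(x)$.

\begin{lemma}\label{miss}
Let $x\neq y$ be points of $M$. Consider the actions that are admissible at $y$ and whose orbit through $y$ does not contain $x$. Then the values at $y$ of their generators span $T_yM$.
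\end{lemma}

\begin{proof}
Suppose that for some $s$ the closed set $N_s=\{k\in K:\ kx\in T_sky\}$ has an interior point. Then on some open subset of $K$ we have $ky\in M_s$ and $kx=t(k)ky$ for a smooth map $t$ with values in $T_s$. Replace $k$ by $\exp(\eps\zeta)k$, where $\zeta\in\kk$, and differentiate at $\eps=0$. We find that the field $\zeta-\Ad_{t(k)}\zeta$ is proportional to $\xi_s$ at the point $kx$.

Assume that $t(k)$ is not central for some $k$. Then for all nearby $k$ the image of $1-\Ad_{t(k)}$ contains one and the same real root plane of $\kk$. A nonzero element $\zeta'$ of this plane therefore equals $f\xi_s$ on a connected open subset of $M$ where $\xi_s\neq0$. Both $\zeta'$ and $\xi_s$ are Killing fields of a $K$-invariant metric. The Killing equation says that the symmetric product of $df$ with the $1$-form dual to $\xi_s$ is zero, so $f$ is a constant. By analyticity $\zeta'=f\xi_s$ on all of $M$, contrary to effectiveness.

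Thus $x=zy$ for a central element $z\in T_s$. The center of $K$ acts freely on $M$, so $z\neq1$ is determined by $x$ and $y$. By \ref{circles} this happens for at most one $s$. For each of the other values of $s$ there is a dense set of $k\in K$ such that $k^{-1}T_sk$ is admissible at $y$ and its orbit through $y$ misses $x$. The corresponding $\xi_s$ span the Lie algebra of $S$. Hence the generators of these conjugate circles span $\kk$.
\end{proof}

\begin{lemma}\label{once}
Let $n\geq3$ or $M=(S^1)^2$. Then there are a point $x$ and two actions admissible at $x$ whose orbits through $x$ meet only at $x$ and have different tangent lines there.
\end{lemma}

\begin{proof}
For the two-dimensional torus take $T_1$, $T_2$ and $x\in M_1\cap M_2$. Let $n\geq3$ and let $x$ be any point. By Lemma \ref{miss} there are two actions admissible at $x$ whose orbits $O$ and $O'$ have different tangent lines at $x$. Let $J\subset O'$ be a closed arc that contains $x$ in its interior and meets $O$ only at $x$. Let $J'$ be the closure of $O'\setminus J$.

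By Lemma \ref{miss} and compactness there are divergence-free fields $V_1,\dots,V_m\in\Lie\cG$ that vanish near $x$ and span the tangent space of $M$ at each point of $J'$. For $t\in\R^m$ put $\varphi_t=\exp(t_1V_1)\circ\dots\circ\exp(t_mV_m)$. The map $(t,y)\mapsto\varphi_t(y)$ is a submersion on a neighborhood of $\{0\}\times J'$ in $\R^m\times O'$. The preimage of $O$ in this neighborhood has dimension $m+2-n<m$, so its projection to $\R^m$ has measure zero. Thus $\varphi_t(J')\cap O=\emptyset$ for some arbitrarily small $t$. For small $t$ we also have $\varphi_t(J)\cap O=\{x\}$, since $\varphi_t$ is the identity near $x$. It remains to conjugate the second action by $\varphi_t$.
\end{proof}

\begin{proposition}\label{exact}
One has $\partial\beta\in\Lie\cG$ for every smooth bivector field $\beta$.
\end{proposition}

\begin{proof}
Suppose first that Lemma \ref{once} applies. Let $\eta,\eta'$ be the generators of the two actions and $O,O'$ be their orbits through $x$. Choose $\eta$-invariant functions $y_1,\dots,y_{n-1}$ near $O$ that vanish on $O$ and form coordinates on a transversal slice. Choose an $\eta'$-invariant function $y_n$ near $O'$ that vanishes on $O'$ and satisfies $\eta(y_n)(x)\neq0$. Then $y_1,\dots,y_n$ are coordinates on a neighborhood $\Omega$ of $x$.

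Take invariant tubular neighborhoods of $O$ and $O'$ so thin that their intersection lies in $\Omega$. Let $\chi$ be an $\eta'$-invariant cutoff function supported in the second tube and equal to $1$ near $O'$. Let $\Omega'\subset\Omega$ be a small coordinate box around $x$ that lies in the first tube and in $\{\chi=1\}$. Suppose that $f(y_1,\dots,y_{n-1})$ and $g(y_n)$ have compact supports in the corresponding factors of $\Omega'$. We view $f$ as an invariant function on the first tube, extended by zero. Then $f\eta$ and $\chi g\eta'$ lie in $\Lie\cG$. The function $f\chi g$ equals $fg$ on $\Omega'$ and vanishes elsewhere. Such products span a dense subspace of $C_c^\infty(\Omega')$. So \eqref{wedge} gives $\partial(h\,\eta\wedge\eta')\in\Lie\cG$ for all $h\in C_c^\infty(\Omega')$.

Consider the $C^\infty(M)$-module
$$\cB=\{\beta:\ \partial(h\beta)\in\Lie\cG\ \text{ for all } h\in C^\infty(M)\}.$$
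It is invariant under the $\mu$-preserving elements of $\cG$. We have just seen that its space of values $\cB(x)\subset\Lambda^2T_xM$ is nonzero. Let $\zeta$ generate an action admissible at $x$, and let $f$ be an invariant function that is supported near the orbit of $x$ and vanishes on this orbit. Then $\exp(f\zeta)$ fixes $x$ and acts on $T_xM$ as the transvection $v\mapsto v+df(v)\zeta(x)$. Here $df$ can be any covector at $x$ that annihilates $\zeta(x)$. By Lemma \ref{miss} the vectors $\zeta(x)$ include a basis of $T_xM$, so these transvections generate $SL(T_xM)$. This group acts irreducibly on $\Lambda^2T_xM$. Hence $\cB(x)=\Lambda^2T_xM$. By the transitivity of $K$ the same is true at every point, and a partition of unity shows that $\cB$ contains all bivector fields.

If Lemma \ref{once} does not apply, then $K=SO_3$ and $M$ is $S^2$ or $\R\PP^2$. In the second case we lift all fields to $S^2$. The fields $\partial\beta$ are the Hamiltonian fields of all functions on $S^2$, respectively of all odd functions. The spherical harmonics of different degrees form non-isomorphic irreducible $K$-modules, and $\Lie\cG$ is closed and $K$-invariant. So it suffices to find, for each $l\geq1$ (respectively, for each odd $l$), a Hamiltonian field in $\Lie\cG$ whose Hamiltonian has a nonzero component of degree $l$.

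The algebra $A_1$ consists of all polynomials, respectively of all even polynomials, in the height function $z$. Let $P_l$ be the Legendre polynomial. The field $q_1^2P_l'(z)\xi_1$ lies in $\Lie\cG$. Up to a constant factor its Hamiltonian is $F(z)$ where $F'=q_1^2P_l'$. By the Legendre equation
$$l(l+1)\int_{-1}^1FP_l\,dz=\int_{-1}^1(1-z^2)\,q_1^2\,(P_l')^2\,dz>0,$$
as required.
\end{proof}

\subsection{Proof of Theorem \ref{criterion}}
(1) The flux of a divergence-free field $V$ is the functional $[\alpha]\mapsto\int_M\alpha(V)\mu$ on $H^1(M,\R)$. By the de Rham theorem and Poincar\'e duality, $V$ is of the form $\partial\beta$ if and only if its flux is zero. Each nonzero class in $H^1(M,\R)$ contains a $K$-invariant closed form $\alpha$. For $\xi\in\kk$ the function $\alpha(\xi)$ is constant by Cartan's formula, and it is nonzero for some $\xi$ by transitivity. Hence the fluxes of the elements of $\kk$ fill the dual of $H^1(M,\R)$. Since $\kk\subset\Lie\cG$, statement (1) follows from Proposition \ref{exact}.

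(2) Let $D=\{\dv V:\ V\in\Lie\cG\}$. For a divergence-free field $Z$ one has $\dv[Z,V]=Z(\dv V)$. So by (1) the space $D$ is stable under all divergence-free fields. It contains a nonzero function with zero mean, and therefore a nonconstant function. Choose a coordinate box $\Omega$ in which $\mu=|dx_1\cdots dx_n|$ and this function is $x_1+{\rm const}$.

Let $h\in C_c^\infty(\Omega)$. Applying the field $(\partial_jh)\partial_1-(\partial_1h)\partial_j$ to this function we get $\partial_jh\in D$ for $j\geq2$. There is a divergence-free field on $M$ equal to $x_2\partial_1$ near the support of $h$: cut off its stream function $x_2^2/2$. Hence $x_2\partial_1\partial_2h\in D$, and
$$\partial_1h=\partial_2(x_2\partial_1h)-x_2\partial_1\partial_2h\in D .$$
Thus every vector field with compact support in $\Omega$ has the same divergence as some element of $\Lie\cG$. By (1) it belongs to $\Lie\cG$. The translates of $\Omega$ under $K$ cover $M$, so $\Lie\cG$ contains all vector fields. By \ref{closed} we conclude that $\cG\supset\Diff_0(M)$. \hfill$\square$

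\end{document}
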